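\documentclass[11pt]{article}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\TV}{TV}

\title{Minimax Rates and Root-$n$ Inference\\ for Deep Partially Linear Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neural networks allow a quantile regression to be adjusted for many covariates while the covariates of interest keep a linear coefficient. We study how accurately this coefficient can be estimated when the nonparametric component is a composition of H\"older functions with smoothness-to-dimension ratio $a$. The condition $a>1/2$ has been stated to give root-$n$ inference. We show that it does not, for any estimator, even in a randomized trial. For a Lipschitz conditional error density the correct threshold is $3/4$. We construct an estimator with rate $n^{-\min\{1/2,\;5a/(6a+3),\;a\}}$ over every compositional class, up to a logarithm at $a=1/3$, and we prove a matching lower bound for generalized additive classes. Above the threshold the estimator attains the semiparametric efficiency bound, with no smoothness assumption on how the treatment or the error density depends on the covariates. We also find the rate for smoother error densities and for a smooth projection of the treatment, and we remove the logarithmic factor from the rate of the network estimator of the nonparametric component.
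\end{abstract}

\section{Introduction}

Deep neural networks are now a standard tool for adjusting for covariates whose effect has an unknown form. If a regression function is composed of smooth functions of few variables, a network estimator converges at a rate set by those pieces and not by the ambient dimension \citep{SH}. The same is true in quantile regression \citep{Padilla,Shen}. A fitted network does not by itself give a confidence interval for the effect of a treatment. To obtain one, \citet{ZW} introduced deep partially linear quantile regression (DPLQR), in which the conditional quantile is linear in the covariates of interest and a network is fitted to the others.

Their theory is governed by the ratio $a$ of effective smoothness to intrinsic dimension. With $r_n=n^{-a/(2a+1)}$, their Theorem 3.1 gives the rate $r_n\log^2n$ for the nonparametric component. Their Theorem 3.3 states that the linear coefficient is root-$n$ asymptotically normal whenever $a>1/2$, which is the familiar requirement $r_n=o(n^{-1/4})$. No smoothness is imposed on the way in which the treatment or the error density depends on the remaining covariates. All our references to that paper are to its version of June 2021.

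The efficiency bound of the model is due to \citet{Lee}. Inference by orthogonal scores \citep{BCK,DML} requires a second nuisance function, a projection of the treatment, to be estimated at a suitable rate. For \emph{mean} regression, this requirement has recently been weakened by choosing weights that balance all plausible errors of a first fit \citep{HW,GYCF,Gu}. With networks and an unrestricted projection, the root-$n$ guarantee of \citet{GYCF} needs $a\ge1$. \citet{Gu} and \citet{HS} give sharp rates in terms of the approximation and stochastic errors of given learners. Their lower bounds take the worst function class compatible with those errors, so they do not determine the rate over a given compositional class. Quantile regression has a further difficulty. Balance must hold under weighting by the conditional error density, which is unknown and may be too rough in the covariates to be estimated at any rate. We show that this changes the answer.

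Our contributions are as follows.
\begin{enumerate}
\item We obtain the minimax rate for the linear coefficient over the whole range $a>0$, for the least favorable compositional classes. For a $\nu$-smooth error density, root-$n$ estimation over all classes of index $a$ is possible if and only if $a\ge\frac12+\frac1{4\nu}$. We also obtain the rate when the projection is itself compositional. The bounds match up to constants, except for a factor $\log n$ on two boundary segments.
\item We prove that the assumptions of Theorem 3.3 of \citet{ZW} do not imply its conclusion. For $1/2<a<3/4$, every estimator fails to be root-$n$ consistent under some fixed law that satisfies them.
\item Above the threshold we obtain uniformly valid confidence sets and attain the efficiency bound, with no smoothness of the projection. For homoscedastic errors, $a>1/2$ suffices.
\item We remove the factor $\log^2n$ from the rate for the nonparametric component. This is a short consequence of the approximation theorem of \citet{Nagler}, who treated least squares over H\"older balls.
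\end{enumerate}

The estimator uses defensive forecasting \citep{VTS,PR}, multiplicative weights with second-order bounds \citep{CMS}, and the online-to-batch conversion used in multicalibration \citep{Gupta,Oko}. As in \citet{Gu}, one nuisance estimate or the other is calibrated, according to their relative difficulty. Our addition is to calibrate at all resolutions at once, with a different bandwidth at each. The lower bounds use the second-moment method \citep{IS} and aligned perturbations of two nuisance functions \citep{Robins}. The new ingredient is that a composition can contain a random rank-one pattern, and such patterns are as hard to detect as to estimate \citep[compare][]{MRZ}.

Section \ref{sec:prelim} introduces the model, Section \ref{sec:theory} states the results, and Section \ref{sec:impl} constructs the estimator. Section \ref{sec:concl} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

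\section{Preliminaries}\label{sec:prelim}

\subsection{Neural network}

A ReLU network with $L$ layers is a composition of $L$ affine maps, with $t\mapsto\max(t,0)$ applied coordinatewise between consecutive maps. Let $\mathcal M(L,w)$ be the class of such networks from $[0,1]^q$ to $\mathbb R$ with at most $L$ layers, width at most $w$, and all parameters in $[-1,1]$. Their outputs are truncated to $[-B,B]$, where $B$ is a known bound on the target function.

\subsection{Partially linear quantile regression model and estimation}

We observe $n$ independent copies of $O=(X,Z,Y)$, where $U=(X,Z)\in\mathbb R^p\times\mathbb R^q$ and, for a fixed $\tau\in(0,1)$,
\begin{equation}\label{model}
Y=X^\top\theta_0+m_0(Z)+\epsilon,\qquad P(\epsilon\le0\mid U)=\tau .
\end{equation}
Write $F(\cdot|u)$ and $f(\cdot|u)$ for the conditional distribution function and density of $\epsilon$, and put $f_0(u)=f(0|u)$. Let $\psi(t)=\tau-1(t<0)$ and $\rho_\tau(t)=t\psi(t)$. For a compact set $\Theta\subset\mathbb R^p$, the DPLQR fit is
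\begin{equation}\label{erm}
(\tilde\theta,\tilde m)\in\mathop{\arg\min}_{\Theta\times\mathcal M(L,w)}\ \frac1n\sum_{i=1}^n\rho_\tau\{Y_i-X_i^\top\theta-m(Z_i)\}.
\end{equation}
We write $Pg$ for the mean of $g$ over a new observation, $\|\cdot\|$ for the $L^2(P)$ norm, $|\cdot|$ for the Euclidean norm, and $v^{\otimes2}=vv^\top$. For a positive weight $\omega(U)$, define
\[
\varphi_\omega(Z)=\frac{\E(\omega f_0X\mid Z)}{\E(\omega f_0\mid Z)},\qquad
\Sigma_\omega=P[\omega f_0(X-\varphi_\omega)^{\otimes2}].
\]
For $\omega\equiv1$ these are the projection $\varphi^*$ and the matrix $\Sigma_2$ of \citet{ZW}. Also let $\Sigma_1=\tau(1-\tau)P(X-\varphi^*)^{\otimes2}$. The efficiency bound of \citet{Lee} is $\tau(1-\tau)\Sigma_{f_0}^{-1}$.

\section{Theory}\label{sec:theory}

Let $\lfloor\gamma\rfloor$ be the largest integer strictly below $\gamma$. A function is $(\gamma,B)$-H\"older if its derivatives of orders $0,\dots,\lfloor\gamma\rfloor$ are bounded by $B$ and those of order $\lfloor\gamma\rfloor$ are H\"older continuous with exponent $\gamma-\lfloor\gamma\rfloor$ and constant $B$.

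A \emph{compositional class} $\cH=\cH(J,\boldsymbol\gamma,\boldsymbol d,\bar{\boldsymbol d},B)$, with $B\ge1$, consists of the functions $h_J\circ\dots\circ h_1:[0,1]^q\to\mathbb R$ of the following form. The map $h_j$ sends a cube in $[-B,B]^{d_{j-1}}$ to $\mathbb R^{d_j}$, where $d_0=q$ and $d_J=1$. Each coordinate of $h_j$ is a $(\gamma_j,B)$-H\"older function of $\bar d_j$ of its arguments. The \emph{index} of $\cH$ is
\[
a=\min_j\frac{\bar\gamma_j}{\bar d_j},\qquad\text{where }\bar\gamma_j=\gamma_j\prod_{i>j}(\gamma_i\wedge1).
\]

\begin{example}[Generalized additive functions]\label{ex}
Let $q\ge2d$, $0<\alpha\le1$ and $0<\gamma\le d$. Let $z^{(1)}$ and $z^{(2)}$ be the first two blocks of $d$ coordinates of $z$. Denote by $\cA_d(\alpha,\gamma)$ the set of functions
\[
g\{h_1(z^{(1)})+h_2(z^{(2)})\},
\]
where $h_1,h_2$ are $(\gamma,1/2)$-H\"older on $[0,1]^d$ and $g$ is $(\alpha,1)$-H\"older on $[-1,1]$. This set lies in the compositional class with $\boldsymbol\gamma=(\gamma,2,\alpha)$ and $\bar{\boldsymbol d}=(d,2,1)$, whose index is $\alpha\gamma/d$.
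\end{example}

We say that a class of index $a$ has a \emph{$d$-interaction} if it contains some $\cA_d(\alpha,\gamma)$ with $\alpha\gamma/d=a$. By the example, such classes exist for every $a\in(0,1]$.

Fix $\nu\ge1$, $b_0\in(0,1]$ and $c_0>1$. Let $\cP$ be the set of laws of the form \eqref{model} that satisfy the following assumptions.
\begin{enumerate}[({C}1)]
\item $\theta_0\in\Theta$, and $m_0$ belongs to a given compositional class $\cH$ of index $a$.
\item $U\in[0,1]^{p+q}$, and the density of $Z$ lies between $1/c_0$ and $c_0$.
\item For each $u$, the function $f(\cdot|u)$ is at least $1/c_0$ and is $(\nu,c_0)$-H\"older on $[-b_0,b_0]$.
\item The eigenvalues of $\Sigma_2$ are at least $1/c_0$.
\item (Optional.) Each coordinate of $\varphi^*$ belongs to a given compositional class $\cH'$ of index $a'$. We put $a'=0$ when this assumption is not made.
\end{enumerate}
A law that satisfies (A1)--(A3) and (A5) of \citet{ZW} satisfies (C1)--(C4) with $\nu=1$ and suitable constants. So their setting corresponds to $\nu=1$ and $a'=0$.

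\begin{theorem}\label{thm:m}
Let $L=\lceil n^{1/(4a+2)}\rceil$ and let $w$ be a sufficiently large constant. There is a constant $C$ such that the estimator \eqref{erm} satisfies
\[
\sup_{P\in\cP}P\big(|\tilde\theta-\theta_0|+\|\tilde m-m_0\|>Cr_n\big)\to0,\qquad r_n=n^{-a/(2a+1)}.
\]
\end{theorem}

The rate $r_n$ is that of the lower bound in Theorem 3 of \citet{SH}, which holds for large $B$ when $\bar d_j\le\min_{i<j}d_i$ for all $j$.

We turn to the linear coefficient. Put
\[
\lambda=\frac{\nu}{2\nu+1},\qquad a_\nu=\frac1{4\lambda}=\frac12+\frac1{4\nu},\qquad
\delta_k=k^{-a}\wedge(k/n)^{1/2},\qquad\beta_k=k^{-a'}\wedge(k/n)^{\lambda},
\]
and
\begin{equation}\label{rate}
\Lambda_n=n^{-1/2}+\max_{1\le k\le n}\delta_k(\delta_k+\beta_k).
\end{equation}
Here $\delta_k$ and $\beta_k$ are the sizes of the largest patterns with $k$ degrees of freedom that can be hidden in $m_0$ and in $\varphi^*$. Evaluating \eqref{rate} at the break points $k=n^{1/(2a+1)}$ and $k=n^{\lambda/(a'+\lambda)}$ gives $\Lambda_n\asymp n^{-E}$, where
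\[
E=\min\Big\{\frac12,\ \frac{2a}{2a+1},\ \frac{a+(a'\vee2\lambda a)}{2a+1},\ \frac{\lambda a'+(\lambda a\vee\frac12a')}{a'+\lambda}\Big\}.
\]
In particular, $E=1/2$ if and only if $a\ge a_\nu$ or $a\wedge a'\ge1/2$. For $\nu=1$ and $a'=0$,
\[
\Lambda_n\asymp\begin{cases}n^{-a},&a\le1/3,\\ r_n^{5/3}=n^{-5a/(6a+3)},&1/3\le a\le3/4,\\ n^{-1/2},&a\ge3/4.\end{cases}
\]
Let $\ell_n=\log n$ on the two segments $\{a=\lambda,\ a'<2\lambda^2\}$ and $\{a'=1/2,\ 1/2\le a<a_\nu\}$, and let $\ell_n=1$ elsewhere.

\begin{theorem}\label{thm:upper}
For all compositional classes $\cH$ and $\cH'$, the estimator $\hat\theta$ of Section \ref{sec:impl} satisfies
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{P\in\cP}P\big(|\hat\theta-\theta_0|>C\ell_n\Lambda_n\big)=0 .
\]
\end{theorem}

In the next two theorems, $0$ is an interior point of $\Theta$ and $c_0\ge32/\{\tau\wedge(1-\tau)\}$. Let $\cP_{\rm r}\subset\cP$ consist of the randomized trials in which $Z$ is uniform and the coordinates of $X$ are independent Bernoulli$(1/2)$ variables, independent of $Z$.

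\begin{theorem}\label{thm:lower}
Fix $d$. Suppose that $\cH$ has a $d$-interaction if $a<a_\nu$, and that $\cH'$ has a $d$-interaction if $0<a'<1/2$. There is $c>0$ such that, for all $n$,
\[
\inf_{\check\theta}\sup_{P\in\cP_{\rm r}}P\big(|\check\theta-\theta_0|\ge c\Lambda_n\big)\ge1/4,
\]
where the infimum is over all estimators.
\end{theorem}

For example, take $\nu=1$ and $a'=0$. If the link and the univariate components of a generalized additive function are all $\gamma$-H\"older with $\gamma\le1$, then root-$n$ estimation is possible exactly when $\gamma\ge\sqrt3/2$. For a Lipschitz link and two $2$-H\"older components of three variables each, the minimax rate is $n^{-10/21}$, although $r_n=n^{-2/7}=o(n^{-1/4})$.

The failure of root-$n$ consistency also occurs under a single fixed law.

\begin{theorem}\label{thm:point}
Let $a<a_\nu$, $a'=0$ and $\cH\supset\cA_1(a,1)$. For every sequence of estimators $\check\theta_n$ there is a law in $\cP_{\rm r}$, with $f(\cdot|u)$ continuously differentiable, under which $\sqrt n(\check\theta_n-\theta_0)$ is not bounded in probability.
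\end{theorem}

For $\nu=1$, $1/2<a<3/4$ and the class of Example \ref{ex}, this law meets all the distributional assumptions of Theorem 3.3 of \citet{ZW}. That theorem is therefore false as stated. Its proof treats the fit as a minimizer along the path $(\theta+t,\,m-t^\top\varphi^*)$, which need not stay in the network class. The following theorem gives conditions under which asymptotic normality does hold.

\begin{theorem}\label{thm:normal}
Suppose that
\begin{equation}\label{region}
a>a_\nu\qquad\text{or}\qquad a\wedge a'>1/2 .
\end{equation}
Let $\hat\theta$ and $\hat\Sigma$ be as in Section \ref{sec:impl}. Then $\sqrt n\,\hat\Sigma^{-1/2}(\hat\theta-\theta_0)\to N(0,I_p)$ in distribution, uniformly over $\cP$. Moreover, under each fixed $P\in\cP$:
\begin{enumerate}[(i)]
\item with the weight $\omega\equiv1$, $\sqrt n(\hat\theta-\theta_0)\to N(0,\Sigma_2^{-1}\Sigma_1\Sigma_2^{-1})$;
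\item with $a'=0$ and the estimated weight, $\sqrt n(\hat\theta-\theta_0)\to N(0,\tau(1-\tau)\Sigma_{f_0}^{-1})$.
\end{enumerate}
\end{theorem}

Thus $a>3/4$ gives efficient estimation with no assumption on $\varphi^*$. The condition $a>1/2$ is enough if $\varphi^*\in\cH$ as well. It is also enough for homoscedastic errors.

\begin{corollary}\label{cor}
Suppose that (C1)--(C4) hold, that $a>1/2$, and that $f_0$ is an unknown constant. Then the homoscedastic version of $\hat\theta$ satisfies
\[
\sqrt n(\hat\theta-\theta_0)\to N\big(0,\ \tau(1-\tau)f_0^{-2}[\operatorname{Var}\{X-\E(X|Z)\}]^{-1}\big).
\]
\end{corollary}

\section{Implementation and Asymptotic Covariance}\label{sec:impl}

The estimator is a one-step correction of \eqref{erm}. Its main bias is $P[\omega f_0(X-\hat\varphi)(\hat m-m_0)]$, where $\hat\varphi$ and $\hat m$ are nuisance estimates. We choose these estimates so that their errors are nearly orthogonal.

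\medskip\noindent\textbf{A forecasting rule.}
The inputs are observations $O_1,\dots,O_N$, a compact Euclidean cube $I$, a constant $A\ge1$, and finitely many \emph{tests}. Test $i$ consists of a direction $T_i(z,v)$, continuous in $v\in I$, a residual $R_i(o,v)$, and numbers $b_i\in(0,1]$, $\varepsilon_i\in[0,A]$ and $k_i\ge1$. We require $\sum_i\exp(-k_i)\le1$. The vectors $T_i$ and $R_i$ have the dimension of $I$. For $\sigma=\pm1$, put $\pi_{i\sigma,0}=\exp(-k_i)$ and
\[
y_{i\sigma}(o,v)=\frac{b_i}{6A^2}\big\{\sigma R_i(o,v)^\top T_i(z,v)-|T_i(z,v)|^2-\varepsilon_i^2\big\}.
\]
At time $t=1,\dots,N$, form $S_t(z,v)=\sum_{i,\sigma}\sigma b_i\pi_{i\sigma,t-1}T_i(z,v)$. Let $g_t(z)$ be the lexicographically smallest $v\in I$ such that
\begin{equation}\label{vi}
S_t(z,v)^\top(v'-v)\le0\quad\text{for all }v'\in I .
\end{equation}
Then set $\pi_{i\sigma,t}=\pi_{i\sigma,t-1}\{1+y_{i\sigma}(O_t,g_t(Z_t))\}$. The output is $\bar g=N^{-1}\sum_tg_t$.

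The solutions of \eqref{vi} are the fixed points of the map that projects $v+S_t(z,v)$ onto $I$. By Brouwer's theorem they form a nonempty compact set, and its lexicographic minimum is measurable.

\medskip\noindent\textbf{Tuning.}
Take four disjoint blocks of $N$ observations, where $N$ is the integer part of $n/\log n$ under \eqref{region} and of $n/5$ otherwise. Let $\mathbb P_*$ be the empirical measure of the remaining observations, and write $r=r_N$. Below, $A$ and $C$ are large constants and $c$ is a small one. They depend only on $\cP$.

A \emph{level} is a power of two $k\le N$. A test of level $k$ has $k_i=Ck$. Let $k_m$ and $k_\varphi$ be the largest levels not exceeding $N^{1/(2a+1)}$ and $N^{\lambda/(a'+\lambda)}$. Let $k_0=k_\varphi$ if $a'>0$, and let $k_0$ be the largest level not exceeding $\sqrt N$ if $a'=0$. Put
\[
b(k)=(k/N)^{1/(2\nu+1)},\qquad u_k=(k/N)^\lambda+r .
\]
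Fix a bounded kernel $K$ supported on $[-b_0/2,b_0/2]$, with $\int K=1$ and $\int t^jK(t)\,dt=0$ for integers $1\le j<\nu$. Let $K_b=K(\cdot/b)/b$.

By \eqref{entropy} below, there are sets $\cN_k\subset\cH$ with $\log|\cN_k|\lesssim k$ that approximate $\cH$ uniformly to within $k^{-a}$. If $a'>0$, there are likewise sets $\cN_k'$ of maps into $[0,1]^p$, with $\log|\cN'_k|\lesssim k$, that approximate every admissible $\varphi^*$ uniformly to within $O(k^{-a'})$. If $a'=0$, let $\cN'_k$ consist of the first $k$ members of a sequence that is dense in $L^2$ among maps into $[0,1]^p$. We write $\clip$ for truncation to $[-1,1]$ and $\be_j$ for the $j$th unit vector.

\medskip\noindent\textbf{Step 1: pilot and weight.}
Compute \eqref{erm} on the first block. Replace $\tilde m$ by its nearest element of $\cN_{k_m}$ in $L^2([0,1]^q)$, and put $\tilde\epsilon=Y-X^\top\tilde\theta-\tilde m(Z)$. The default weight is $\omega\equiv1$. If $a'=0$ one may use the \emph{estimated weight} instead. To compute it, divide $[0,1]^{p+q}$ into cubes of side $1/\lceil\log N\rceil$, average $K_{b(1)}(\tilde\epsilon)$ within each cube over the second block, and truncate to $[1/c_0,c_0]$. Empty cubes get the value $1$.

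\medskip\noindent\textbf{Step 2: the projection.}
Run the rule on the third block with $I=[0,1]^p$, and call the output $\hat\varphi$. A test of level $k$ has $b_i=b(k)$, $\varepsilon_i=Cu_k$ and $R_i=\omega(U)K_{b(k)}(\tilde\epsilon)(X-v)$. The directions are:
\begin{enumerate}[(a)]
\item at level $1$, $u_1v_l\be_j$ for $j,l\le p$;
\item at level $k_0$, $c\{\phi(z)-v\}$ for $\phi\in\cN'_{k_0}$;
\item if $a'\le2\lambda a$, at each level $k\in[k_m,k_\varphi]$, $\clip\{k^au_k(m-m')(z)\}\be_j$ for $j\le p$, $m\in\cN_k$ and $m'\in\cN_{k/2}\cup\{\tilde m\}$.
\end{enumerate}

\noindent\textbf{Step 3: the quantile.}
If $a'\le2\lambda a$, put $\hat m=\tilde m$. Otherwise run the rule on the fourth block with $I=[-b_0/4,b_0/4]$, and put $\hat m=\tilde m+\bar g$. All tests have $b_i=1$, $\varepsilon_i=0$ and $R_i=\psi(\tilde\epsilon-v)$. The directions are:
\begin{enumerate}
\item[(d)] at level $1$, $-cv$;
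\item[(e)] at each level $k\in[k_\varphi,k_m]$, $\clip\{(k/N)^{1/2}(k^{-a'}+r)^{-1}(\phi_j-\phi'_j)(z)\}$ for $j\le p$, $\phi\in\cN'_k$ and $\phi'\in\cN'_{k/2}\cup\{\hat\varphi\}$.
\end{enumerate}

\noindent\textbf{Step 4: the coefficient and its covariance.}
Let $W=\omega(U)\{X-\hat\varphi(Z)\}$ and $\hat\Gamma=\mathbb P_*[K_{b(1)}(\tilde\epsilon)WX^\top]$. Define
\begin{align*}
\hat\theta&=\tilde\theta+\hat\Gamma^{-1}\mathbb P_*\big[W\psi\{Y-X^\top\tilde\theta-\hat m(Z)\}\big],\\
\hat\Sigma&=\tau(1-\tau)\hat\Gamma^{-1}\mathbb P_*[WW^\top](\hat\Gamma^{-1})^\top .
\end{align*}
If $\hat\Gamma$ is singular, replace it by the identity matrix.

The \emph{homoscedastic version} takes $a'=0$, $\omega\equiv1$ and $N$ equal to the integer part of $n/\log n$. In Step 2 it uses $R_i=X-v$, $b_i=1$, $\varepsilon_i=0$ and $u_k=(k/N)^{1/2}+r$.

\section{Conclusion}\label{sec:concl}

In partially linear quantile regression over compositional classes, a nuisance rate of $o(n^{-1/4})$ does not guarantee root-$n$ inference. With an unrestricted projection the required rate is $n^{-1/(2+4\lambda)}$, which is $n^{-3/10}$ for a Lipschitz error density.

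Three questions remain. First, the upper bound holds for every compositional class, but the lower bound needs an interaction. For $a<a_\nu$ we have not determined the rate over classes without one, such as H\"older balls or purely additive classes, and it may be faster. Second, we have not determined the power of $\log n$ on the two boundary segments. Third, our estimator uses the constants of the model and exponentially many tests. It shows what is statistically possible, and an adaptive, computationally efficient version is still needed.

\section{Proofs of Theorems}\label{sec:proofs}

Constants depend only on $\cP$, and $O_P$ and $o_P$ terms are uniform over $\cP$, except where a law is fixed.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:m}.}
By Whitney's extension theorem, every component function of $h\in\cH$ extends to $[-B,B]^{\bar d_j}$ with a bounded H\"older constant. Suppose that the components of layer $j$ are replaced by functions within uniform distance $\eta_j\le1$, truncated to $[-B,B]$. By induction over the layers, the composition changes by at most $C\sum_j\eta_j^{\bar\gamma_j/\gamma_j}$. A $\gamma$-H\"older ball in $d$ variables has uniform metric entropy $O(\eta^{-d/\gamma})$ at radius $\eta$ \citep{KT}. Taking $\eta_j=\eta^{\gamma_j/\bar\gamma_j}$ shows that the covering numbers of $\cH$ satisfy
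\begin{equation}\label{entropy}
\log\mathrm{Cov}(\eta,\cH,\|\cdot\|_\infty)\le C\eta^{-1/a},\qquad0<\eta\le1 .
\end{equation}

We use two results on networks with parameters in $[-1,1]$. First, a $(\gamma,1)$-H\"older function on $[0,1]^d$ is uniformly approximated to within $CL^{-2\gamma/d}$ by such a network of constant width and depth $O(L)$ \citep[Theorem 3.1]{Nagler}. Rescaling and truncation need only bounded parameters, which can be produced by duplicating neurons. Composing these networks gives $\inf_{m\in\mathcal M(L,w)}\|m-m_0\|_\infty\lesssim L^{-2a}\lesssim r_n$. Second, by Theorem 2.1 of \citet{OB},
\[
\log\mathrm{Cov}(\eta,\mathcal M(L,w),\|\cdot\|_\infty)\le Cw^2L\log\{(w+1)^L/\eta\},\qquad\eta<1/2 .
\]
At $\eta=r_n^2$ this is $O(L^2)=O(nr_n^2)$.

For $D=X^\top(\theta-\theta_0)+(m-m_0)(Z)$, let $l_D=\rho_\tau(\epsilon-D)-\rho_\tau(\epsilon)$. The functions $D$ are uniformly bounded and $|l_D|\le|D|$. By (C3),
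\[
Pl_D=P\int_0^D\{F(t|U)-\tau\}\,dt\asymp\|D\|^2 .
\]
Apply Bernstein's inequality and a union bound over an $r_n^2$-net. With probability at least $1-2\exp(-nr_n^2)$, the empirical mean of every $l_D$ is within $\frac12Pl_D+Cr_n^2$ of $Pl_D$. Comparing the minimizer with $\theta_0$ and the best approximation of $m_0$ gives $\|D\|\lesssim r_n$ at the minimizer. Finally, $c_0\|D\|^2\ge P[f_0D^2]\ge(\theta-\theta_0)^\top\Sigma_2(\theta-\theta_0)$, and (C4) completes the proof. \hfill$\square$

\medskip
The same argument applies with $\cN_{k_m}$ in place of the network class in Step 1. So the remaining results do not depend on the two cited network bounds.

\begin{lemma}\label{lem:cal}
Run the forecasting rule on independent copies of $O$. Suppose that
\[
|T_i|\le A,\qquad|R_i|\le A/b_i,\qquad\E\{|R_i(O,v)|^2\mid Z\}\le A/b_i .
\]
Suppose also that, for some $\mu(z,v)=\kappa(z,v)\{g^*(z)-v\}$ with $\kappa\ge0$ and $g^*(z)\in I$,
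\[
\Big\|\sup_{v\in I}\big|\E\{R_i(O,v)\mid Z\}-\mu(Z,v)\big|\Big\|\le\varepsilon_i .
\]
Write
\[
\langle T\rangle=\frac1N\sum_tP\big[\mu(Z,g_t(Z))^\top T(Z,g_t(Z))\big],\qquad
V=\frac1N\sum_t\|g_t-g^*\|^2,
\]
and let $u^2\ge\varepsilon_i^2+k_i/(Nb_i)$. Then
\begin{equation}\label{cal}
\E|\langle T_i\rangle|\le C_A(Q_i+u^2),\qquad Q_i=\frac1N\sum_t\E\|T_i(\cdot,g_t(\cdot))\|^2 .
\end{equation}
If $1/A\le\kappa\le A$ and $|\mu|\le A$, the following also hold.
\begin{enumerate}[(i)]
\item If $T_i=c\{\phi(z)-v\}$ and $c$ is small in terms of $A$, then $\E V\lesssim\|\phi-g^*\|^2+u^2$.
\item If $T_i=\clip\{\eta h(z)\}\be_j$ with $\eta>0$, then $\E|\langle h\be_j\rangle|\lesssim\eta\|h\|^2+u^2/\eta$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Let $\eta_i=b_i/(6A^2)$. The assumed bounds give $|y_{i\sigma}|\le1/2$. Let $\E_{t-1}$ denote expectation given the past, and evaluate all functions at $(O_t,g_t(Z_t))$. Since $\varepsilon_i\|T_i\|\le\|T_i\|^2+\varepsilon_i^2$, we have $\E_{t-1}y_{i\sigma}\le\sigma\eta_iP[\mu^\top T_i]$. Hence the conditional mean of the increment of $\sum_{i,\sigma}\pi_{i\sigma,t}$ is at most $P[\mu^\top S_t]/(6A^2)$. This is nonpositive, by \eqref{vi} with $v'=g^*(z)$. Thus $\E\sum_{i,\sigma}\pi_{i\sigma,N}\le2$, and Jensen's inequality gives
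\[
\E\max_\sigma\sum_t\log(1+y_{i\sigma})\le k_i+\log2 .
\]
Let $\zeta_t$ be the value of $R_i^\top T_i$ at time $t$, so that $\sum_t\E\zeta_t^2\le NAQ_i/b_i$. Use $\log(1+y)\ge y-y^2$ and $y_{i\sigma}^2\le3\eta_i^2(\zeta_t^2+|T_i|^4+\varepsilon_i^4)$, and divide by $\eta_i$. This yields
\[
\E\Big|\sum_t\zeta_t\Big|\le C_A\{k_i/b_i+N(Q_i+\varepsilon_i^2)\}.
\]
The martingale $\sum_t(\zeta_t-\E_{t-1}\zeta_t)$ has mean absolute value at most $(NAQ_i/b_i)^{1/2}\le NQ_i+A/b_i$. Also $|\E_{t-1}\zeta_t-P[\mu^\top T_i]|\le\|T_i\|^2+\varepsilon_i^2$. Dividing by $N$ proves \eqref{cal}.

For (i), note that $(g^*-v)^\top(\phi-v)\ge\frac12(|g^*-v|^2-|\phi-g^*|^2)$. So \eqref{cal} gives
\[
\frac c{2A}\E V-\frac{cA}2\|\phi-g^*\|^2\le C_A\{2c^2\E V+2c^2\|\phi-g^*\|^2+u^2\},
\]
and the term in $\E V$ on the right is absorbed when $c$ is small. For (ii), use $Q_i\le\eta^2\|h\|^2$ and $|h-\clip(\eta h)/\eta|\le\eta h^2$. \hfill$\square$

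\medskip\noindent\textbf{Proof of Theorem \ref{thm:upper}.}
In this proof $\delta_k$ and $\beta_k$ are computed with $N$ in place of $n$. Put
\[
\mathcal R=r^2+N^{-2/3}+\sum_k\delta_k\beta_k,
\]
where the sum runs over the levels between $k_m$ and $k_\varphi$, inclusive.

\emph{The pilot.} Let $\tilde D=X^\top(\tilde\theta-\theta_0)+(\tilde m-m_0)(Z)$, so that $\tilde\epsilon=\epsilon-\tilde D$. The class $\cH$ is equicontinuous and contains both $\tilde m$ and $m_0$. Hence convergence in $L^2$ implies uniform convergence. By Theorem \ref{thm:m}, with probability tending to one,
\[
|\tilde\theta-\theta_0|+\|\tilde m-m_0\|\lesssim r,\qquad\|\tilde D\|_\infty\le b_0/4 .
\]
We condition on the first two blocks and work on this event. By (C3) and Taylor's formula, for $b\le1$,
\begin{equation}\label{kernel}
|\E\{K_b(\tilde\epsilon)\mid U\}-f_0(U)|\lesssim b^\nu+|\tilde D|,\qquad\E\{K_b^2(\tilde\epsilon)\mid U\}\lesssim1/b .
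\end{equation}

\emph{The projection.} By \eqref{kernel}, Lemma \ref{lem:cal} applies to Step 2 with
\[
\mu(z,v)=\E\{\omega f_0(X-v)\mid Z=z\},\qquad\kappa=\E(\omega f_0\mid Z),\qquad g^*=\varphi_\omega .
\]
At level $k$ we may take $u\asymp u_k$, because $b(k)^{2\nu}=k/\{Nb(k)\}=(k/N)^{2\lambda}$. The tests (b) give
\begin{equation}\label{V}
\E\|\hat\varphi-\varphi_\omega\|^2\le\E V\lesssim\min_{\phi\in\cN'_{k_0}}\|\phi-\varphi_\omega\|^2+u_{k_0}^2\lesssim u_{k_\varphi}^2 .
\end{equation}
For the last inequality, note that $k_\varphi^{-a'}\asymp(k_\varphi/N)^\lambda$, and that $u_{k_\varphi}\asymp1$ when $a'=0$.

Let $\Gamma=P[f_0WX^\top]$. Write $X=(X-g_t)+g_t$ in its last factor. The tests (a) and \eqref{cal} show that $N^{-1}\sum_tP[\omega f_0(X-g_t)g_t^\top]=O_P(u_1)$. Therefore
\begin{equation}\label{Gamma}
\Gamma=\Sigma_\omega+\frac1N\sum_tP[\kappa(g_t-\varphi_\omega)^{\otimes2}]+O_P(u_1).
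\end{equation}
The middle term is positive semidefinite and $\Sigma_\omega\succeq\Sigma_2/c_0$. By \eqref{kernel}, $\hat\Gamma-\Gamma=O_P(u_1)$. So $\Gamma^{-1}$ and $\hat\Gamma^{-1}$ are bounded with probability tending to one. Since $\lambda\ge1/3$, we also have $ru_1\lesssim r^2+N^{-2/3}$.

We next prove that
\begin{equation}\label{bias}
P[f_0W(\hat m-m_0)]=O_P(\mathcal R).
\end{equation}

\emph{The case $a'\le2\lambda a$.} Here $k_m\le k_\varphi$ and $\hat m=\tilde m$. Choose $m_k\in\cN_k$ within $k^{-a}$ of $m_0$. Put $h_{k_m}=m_{k_m}-\tilde m$, and $h_k=m_k-m_{k/2}$ at the higher levels. Then $\|h_k\|\lesssim k^{-a}$ and
\[
m_0-\tilde m=\sum_{k_m\le k\le k_\varphi}h_k+(m_0-m_{k_\varphi}).
\]
Since $\mu$ is affine in $v$, we have $\langle h_k\be_j\rangle=P[f_0W_jh_k]$. The tests (c) and Lemma \ref{lem:cal}(ii) give $\E|P[f_0Wh_k]|\lesssim k^{-a}u_k$. The last term contributes $P[\kappa(\varphi_\omega-\hat\varphi)(m_0-m_{k_\varphi})]$, whose mean absolute value is $O(k_\varphi^{-a}u_{k_\varphi})$ by \eqref{V}. At these levels $k^{-a}(k/N)^\lambda\asymp\delta_k\beta_k$, and $r\sum_kk^{-a}\lesssim r^2$. This proves \eqref{bias}.

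\emph{The case $a'>2\lambda a$.} Here $k_\varphi\le k_m$ and $\omega\equiv1$. Condition on the third block as well, and let $g'_t$ be the forecasts of Step 3. The residual has conditional mean
\[
\mu(z,v)=\E\{\tau-F(\tilde D+v|U)\mid Z=z\}.
\]
On $I$ this function has slope in $[-c_0,-1/c_0]$. It is nonnegative at the left endpoint and nonpositive at the right endpoint. So it has the form required in Lemma \ref{lem:cal}, and its zero $g^*$ satisfies
\[
|g^*-(m_0-\tilde m)|\le\sqrt p\,|\tilde\theta-\theta_0| .
\]
Hence $\|g^*\|\lesssim r$, and test (d) gives
\begin{equation}\label{g}
\frac1N\sum_t\E\|g'_t\|^2\lesssim r^2 .
\end{equation}

Choose $\phi_k\in\cN'_k$ within $O(k^{-a'})$ of $\varphi^*$. Decompose $\varphi^*-\hat\varphi$ into $\phi_{k_\varphi}-\hat\varphi$, the increments $\phi_k-\phi_{k/2}$ up to level $k_m$, and $\varphi^*-\phi_{k_m}$. By \eqref{V}, the piece at level $k$ has expected squared norm $O\{(k^{-a'}+r)^2\}$. The tests (e) and Lemma \ref{lem:cal}(ii), with $u\asymp(k/N)^{1/2}$, bound its expected contribution to $|\langle\varphi_j^*-\hat\varphi_j\rangle|$ by a multiple of $(k/N)^{1/2}(k^{-a'}+r)$. By \eqref{g}, the final piece contributes $O(rk_m^{-a'})$. These bounds add up to $O(\mathcal R)$.

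Let $\hat D=\tilde D+\hat m-\tilde m$. Since $|F(t|u)-\tau-f_0(u)t|\le c_0t^2$ for $|t|\le b_0$, it follows from \eqref{g} that
\[
P[f_0(\varphi^*-\hat\varphi)\hat D]=O_P(\mathcal R).
\]
The definition of $\varphi^*$ gives the identity
\[
P[f_0W(\hat m-m_0)]=P[f_0(\varphi^*-\hat\varphi)\hat D]-(\Gamma-\Sigma_2)(\tilde\theta-\theta_0).
\]
As $k_\varphi\le k_m$, we have $u_{k_\varphi}^2\lesssim r^{4\lambda}\le r$. So \eqref{V} and \eqref{Gamma} give $\Gamma-\Sigma_2=O_P(u_1)$, and \eqref{bias} follows.

\emph{The final step.} In both cases $\hat D=X^\top(\tilde\theta-\theta_0)+(\hat m-m_0)(Z)$ satisfies $\|\hat D\|=O_P(r)$ and $|\hat D|\le b_0/2$. The function $W\{\psi(\epsilon-\hat D)-\psi(\epsilon)\}$ has second moment $O(\|\hat D\|)$ and mean $-P[f_0W\hat D]+O(\|\hat D\|^2)$. It is fixed given the four blocks. By Chebyshev's inequality and \eqref{bias},
\[
\mathbb P_*[W\psi(\epsilon-\hat D)]=\mathbb P_*[W\psi(\epsilon)]-\Gamma(\tilde\theta-\theta_0)+O_P(\mathcal R)+o_P(n^{-1/2}).
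\]
Since $(\hat\Gamma-\Gamma)(\tilde\theta-\theta_0)=O_P(ru_1)$, we obtain
\begin{equation}\label{expansion}
\hat\theta-\theta_0=\hat\Gamma^{-1}\mathbb P_*[W\psi(\epsilon)]+O_P(\mathcal R)+o_P(n^{-1/2}).
\end{equation}
The first term is $O_P(n^{-1/2})$, because $W$ is bounded and $\E\{\psi(\epsilon)|U\}=0$.

It remains to bound $\mathcal R$. Its summands are of order $k^{\lambda-a}N^{-\lambda}$ in the first case and $k^{1/2-a'}N^{-1/2}$ in the second. The sum is of the order of its largest term unless $a=\lambda$ and $a'<2\lambda^2$, or $a'=1/2$ and $a<a_\nu$. In these exceptions it loses a factor $\log N$. In the second exception the sum is still $O(r^2)$ if $a<1/2$. Thus $\mathcal R\lesssim\ell_N\Lambda_N$, which proves the theorem when $N\asymp n$.

Under \eqref{region} we have $a>1/2$. Moreover, $a>a_\nu$ in the first case and $a'>1/2$ in the second. Hence $\mathcal R\lesssim N^{-1/2-\eta}$ for some $\eta>0$, and $\mathcal R=o(n^{-1/2})$. \hfill$\square$

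\medskip
The lower bounds use a random phase. Fix a smooth function $\chi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. For an integer $M\ge1$, put $k=M^d$ and
\[
\Phi(z)=\Phi_1(z^{(1)})+\Phi_2(z^{(2)}),\qquad
\Phi_j(t)=\sum_{i\in\{0,\dots,M\}^d}\zeta_{ji}\prod_{l=1}^d\chi(Mt_l-i_l).
\]
The $\zeta_{ji}$ are independent and uniform on $\{0,\pm2\pi/3\}$. At each $t$, some $\zeta_{ji}$ has coefficient exactly $1$. Therefore $\Phi_j(t)$, and the sines and cosines of $\Phi_j(t)$ and $2\Phi_j(t)$, all have mean zero.

\begin{lemma}\label{lem:mix}
Let $Z$ be uniform under $P_0$. Let $P_\Phi$ be probability measures with
\[
\frac{dP_\Phi}{dP_0}=1+T_1\cos\Phi+T_2\sin\Phi+T_3\cos2\Phi+T_4\sin2\Phi+T_5\Phi,
\]
where the $T_l$ are functions of $O$ that do not depend on $\Phi$. Suppose that $\E_0(T_l^2|Z)\le\eta k/n$ for $l\le4$ and that $\E_0(T_5^2|Z)\le\eta\sqrt k/n$. If $\eta$ is small enough, then $\TV(\E_\Phi P_\Phi^n,P_0^n)\le C\eta$.
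\end{lemma}

\noindent\textbf{Proof.}
Let $\bar\Phi$ be an independent copy of $\Phi$, and let $A_j(t)$ be a bounded function of $(\Phi_j(t),\bar\Phi_j(t))$. Divide $[0,1]^d$ into $k$ cubes of side $1/M$. These fall into $2^d$ parity classes, and the restrictions of $A_j$ to the cubes of one class are independent. If $A_j(t)$ has mean zero for all $t$, the inequalities of H\"older and Hoeffding give
\begin{equation}\label{hoeff}
\E\exp\Big(\int\phi A_j\Big)\le\exp\Big(\frac Ck\int\phi^2\Big)\quad\text{for every }\phi\in L^2 .
\end{equation}

Let $|H|\le H_0$, and put $\Xi=\iint H(t,t')A_1(t)A_2(t')\,dt\,dt'$. If one of $A_1,A_2$ is centered, conditioning on the other gives $\E e^\Xi\le\exp(CH_0^2/k)$. If both are centered, \eqref{hoeff} and Jensen's inequality give
\[
\E e^\Xi\le\int\E\exp\Big[\frac Ck\Big\{\int H(t,t')A_1(t)\,dt\Big\}^2\Big]dt' .
\]
By \eqref{hoeff} again, the inner integral is sub-Gaussian with variance proxy $CH_0^2/k$. So in this case $\E e^\Xi\le\exp(CH_0^2/k^2)$, provided that $H_0/k$ is small.

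Write $L_\Phi=dP_\Phi/dP_0$. The chi-square divergence of the mixture from $P_0^n$, plus one, equals
\[
\E\{1+P_0[(L_\Phi-1)(L_{\bar\Phi}-1)]\}^n\le\E\exp\{nP_0[(L_\Phi-1)(L_{\bar\Phi}-1)]\}.
\]
By the addition formulas, the exponent is a sum of a bounded number of terms $\Xi$, with $H=\pm n\E_0(T_lT_{l'}|Z^{(1)},Z^{(2)})$. If $l\le4$ or $l'\le4$, both factors are centered and $H_0\le\eta k$. If $l=l'=5$, at least one factor is centered and $H_0\le\eta\sqrt k$. By H\"older's inequality the divergence is at most $\exp(C\eta^2)-1$, which proves the lemma. \hfill$\square$

\medskip
In the next two proofs $Z$ is uniform and $X$ is an independent Bernoulli$(1/2)$ variable. We take $p=1$. For $p>1$, append independent Bernoulli$(1/2)$ coordinates with zero coefficients. Let $\varsigma=\{\tau\wedge(1-\tau)\}/4$. Fix a smooth distribution function $G$ with $G(0)=\tau$ and $G'=\varsigma$ on $[-2,2]$.

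Suppose that the conditional density of $Y$ differs from $G'$ by a $(\nu,\varsigma/2)$-H\"older function supported in $[-2,2]$, and that the conditional quantile lies in $[-1,1]$. Then (C2)--(C4) hold, because $\varsigma/2\le f_0\le3\varsigma/2$ and $\Sigma_2\ge\varsigma/8\ge1/c_0$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
Let $c>0$ be small. The conditional distribution functions $G(y)$ and $G(y)-c\varsigma n^{-1/2}x\chi(y)$ give two laws in $\cP_{\rm r}$ with $m_0=0$ and constant $\varphi^*$. Their coefficients differ by $cn^{-1/2}$, and their chi-square divergence is $O(c^2/n)$. This gives the lower bound $n^{-1/2}$, which suffices when $a\ge a_\nu$.

Now let $a<a_\nu$ and $k=M^d\le n$. Put $b=(k/n)^{1/(2\nu+1)}$ and $\delta=c\delta_k$. Put $\beta=c\beta_k$ if $a'<1/2$. If $a'\ge1/2$, then $\delta_k\beta_k\le n^{-1/2}$, and we put $\beta=0$. In either case $\delta\le cb$ and $\beta\le cb^\nu$. With $s=\cos\Phi(z)$, define $P_\Phi$ by the conditional distribution function
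\[
F_\Phi(y|x,z)=G(y)+\varsigma\big\{-\delta s\chi(y)+cx(y-\delta s)^2\chi(y)-x\beta s(y-\delta s)\chi(y/b)\big\}.
\]
The perturbation of the density has $\nu$-H\"older norm $O(c+\beta b^{-\nu})=O(c)$. For $|y|\le b/2$,
\[
F_\Phi(y|x,z)=\tau+\varsigma(y-\delta s)\{1-x\beta s+cx(y-\delta s)\}.
\]
Thus, under $P_\Phi$,
\[
\theta_0=0,\qquad m_0=\delta\cos\Phi,\qquad\varphi^*=\frac{1-\beta\cos\Phi}{2-\beta\cos\Phi}.
\]

Let $\cA_d(\alpha,\gamma)\subset\cH$ with $\alpha\gamma/d=a$, and take $\varepsilon=c_1M^{-\gamma}$ for a small constant $c_1$. The functions $h_j=\varepsilon\Phi_j$ are $(\gamma,1/2)$-H\"older. The link $g=\delta\cos(\cdot/\varepsilon)$ has $\alpha$-H\"older norm $O(\delta\varepsilon^{-\alpha})=O(c)$. Hence $m_0\in\cH$. If $0<a'<1/2$, the same argument shows that $\varphi^*\in\cH'$, since $\beta\le ck^{-a'}$. If $a'\ge1/2$, then $\varphi^*$ is constant. So $P_\Phi\in\cP_{\rm r}$.

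Using $s^2=(1+\cos2\Phi)/2$, write $F_\Phi=\bar F+G_1\cos\Phi+G_2\cos2\Phi$, where
\begin{align*}
\bar F&=G(y)+\varsigma x\{c(y^2+\delta^2/2)\chi(y)+\tfrac12\beta\delta\chi(y/b)\},\\
G_1&=-\varsigma\{\delta(1+2cxy)\chi(y)+x\beta y\chi(y/b)\},\\
G_2&=\tfrac12\varsigma x\{c\delta^2\chi(y)+\beta\delta\chi(y/b)\}.
\end{align*}
Let $P_0$ be the law defined by $\bar F$. This function does not depend on $z$, and it is an average of the functions $F_\Phi$ over the value of the phase. Since $X$ is binary, $P_0$ is a model of the form \eqref{model}, with $m_0=0$ and constant $\varphi^*$. As $\bar F(0|1)=\tau+\varsigma\delta(c\delta+\beta)/2$, its coefficient lies between $-\delta(c\delta+\beta)$ and $-\delta(c\delta+\beta)/3$. So $P_0\in\cP_{\rm r}$.

Finally,
\[
\int(\partial_yG_1)^2dy+\int(\partial_yG_2)^2dy\lesssim\delta^2+\beta^2b\lesssim c^2k/n .
\]
By Lemma \ref{lem:mix}, $\TV(\E_\Phi P_\Phi^n,P_0^n)\le1/2$ for small $c$. Hence every estimator has an error of at least $\delta(c\delta+\beta)/6$, with probability at least $1/4$, under $P_0$ or some $P_\Phi$. Maximize over $k$. Restricting $k$ to $d$th powers changes \eqref{rate} by at most a constant factor. \hfill$\square$

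\medskip\noindent\textbf{Proof of Theorem \ref{thm:point}.}
Call a law \emph{regular} if it has the following three properties.
\begin{enumerate}[(i)]
\item Its conditional quantile is $\xi=\theta x+g\{h_1(z_1)+h_2(z_2)\}$, where $\theta$ is interior to $\Theta$ and $\sup|\xi|<1/2$. The link $g$ is twice continuously differentiable and $(a,B_1)$-H\"older with $B_1<1$. The $h_j$ are $(1,B_2)$-H\"older with $B_2<1/2$.
\item The conditional density of $Y$ differs from $G'$ by a continuously differentiable, $(\nu,B_3)$-H\"older function supported in $[-2,2]$, where $B_3<\varsigma/2$.
\item For some $t_0\in(0,1]$, $f(t|u)=f_0(u)$ for all $|t|\le t_0$ and all $u$.
\end{enumerate}
Regular laws belong to $\cP_{\rm r}$, and the law defined by $G$ is regular. We may assume that $\check\theta_n$ is root-$n$ consistent under every regular law, since otherwise there is nothing to prove.

\emph{One perturbation.} Fix a regular law $P$. In this paragraph and the next, constants may depend on $P$. Take $d=1$, $k=\lceil n^{1/(2a+1)}\rceil$, $b=(k/n)^{1/(2\nu+1)}$ and $\iota=1/\log n$. Put
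\[
\varepsilon=\iota/k,\qquad\delta=\iota^2k^{-a},\qquad\beta=\iota b^\nu,\qquad\Delta_n=\beta\delta/2 .
\]
Then $\Delta_n\asymp\iota^3r_n^{1+2\lambda}$, so $\sqrt n\Delta_n\to\infty$ because $a<a_\nu$. Replace $\theta$, $h_j$ and $g$ by $\theta+\Delta_n$, $h_j+\varepsilon\Phi_j$ and $g+\delta\cos(\cdot/\varepsilon)$. Let $h=h_1+h_2$, $\Psi=\Phi+h/\varepsilon$ and $s=\cos\Psi$. The quantile moves by
\[
S=\Delta_nx+\delta s+g(h+\varepsilon\Phi)-g(h)=o(b).
\]
Define $P_\Phi$ by giving $Y-\xi$ the conditional distribution function
\begin{equation}\label{pert}
F(t|u)-f_0(u)\{(1-x\beta s)S\chi(t/t_0)+x\beta st\chi(t/b)\}.
\end{equation}
For large $n$ and $|t|\le b/2$, this equals $\tau+f_0(u)(1-x\beta s)(t-S)$. So the new quantile is $\xi+S$, and the new density is constant near it. The changes in $h_j$, $g$ and the density have H\"older norms $O(\iota)$, $O(\iota^{2-a})$ and $O(\iota)$, uniformly in $\Phi$. Hence every $P_\Phi$ is regular for large $n$.

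\emph{Indistinguishability.} The choice of $\Delta_n$ gives
\[
(1-x\beta s)S=(\delta-x\beta\Delta_n)\cos\Psi-x\Delta_n\cos2\Psi+\varepsilon g'(h)\Phi+O(\varepsilon^2+\beta\varepsilon).
\]
Since $a<3/4$, we have $k\ge n^{2/5}$. Also $\beta\le(k/n)^{1/3}$, so the remainder is $O(n^{-3/5})$. Deleting it from \eqref{pert} changes the density only on $[-t_0,t_0]$, where the density is bounded below. This moves $P_\Phi$ by $o(1/n)$ in squared Hellinger distance, and hence moves $P_\Phi^n$ by $o(1)$ in total variation. The resulting laws have the form in Lemma \ref{lem:mix}, because $h/\varepsilon$ does not depend on $\Phi$. Their coefficients satisfy
\[
\E(T_l^2|Z)\lesssim\delta^2+\beta^2b\lesssim\iota^2k/n\quad(l\le4),\qquad
n\E(T_5^2|Z)\lesssim n\varepsilon^2\le\iota^2k^{2a-1}\le\iota^2\sqrt k .
\]
Therefore $\TV(\E_\Phi P_\Phi^n,P^n)\to0$. Also $P^n(\check\theta_n<\theta+\Delta_n/2)\to1$. So for every large $n$ there is a $\Phi$ with $P_\Phi^n(\check\theta_n<\theta+\Delta_n/2)\ge3/4$.

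\emph{Iteration.} Start from the law $P_1$ defined by $G$, with $n_0=1$. Given $P_l$, with coefficient $\theta_l$, let $P_{l+1}$ be such a perturbation at a sample size $n_l>n_{l-1}$. Take $n_l$ so large that all the changes have H\"older norm at most $2^{-l}$ and $\TV(P_{l+1},P_l)\le2^{-l-3}/n_{l-1}$. The coefficients, links, components and densities then converge. The limit $P_\infty$ belongs to $\cP_{\rm r}$. Its conditional densities are continuously differentiable, since $\nu\ge1$ makes their derivatives converge uniformly. Its coefficient satisfies $\theta_\infty\ge\theta_l+\Delta_{n_l}$, and $\TV(P_\infty^{n_l},P_{l+1}^{n_l})\le1/4$. Hence
\[
P_\infty^{n_l}\big(\theta_\infty-\check\theta_{n_l}>\Delta_{n_l}/2\big)\ge1/2\quad\text{for all }l .
\]
Since $\sqrt{n_l}\Delta_{n_l}\to\infty$, the theorem follows. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:normal}.}
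Under \eqref{region}, the remainder in \eqref{expansion} is $o_P(n^{-1/2})$ and $\mathbb P_*$ uses $n\{1-o(1)\}$ observations. Given the four blocks, the vectors $W\psi(\epsilon)$ are independent, bounded and centered. Their covariance is $\tau(1-\tau)P[WW^\top]$, and $P[WW^\top]\succeq c_0^{-3}\Sigma_2$. The matrices $\hat\Gamma-\Gamma$ and $(\mathbb P_*-P)[WW^\top]$ are $o_P(1)$. Lindeberg's theorem, applied conditionally along any sequence of laws in $\cP$, proves the first assertion.

Now fix $P$. The estimated weight converges to $f_0$ in $L^2(P)$, in probability. Indeed, the cubes of probability below $N^{-1/4}$ have total probability $o(1)$. On the other cubes, \eqref{kernel} shows that the averages differ from the conditional means of $f_0$ by $o_P(1)$ in $L^2(P)$. These conditional means converge to $f_0$, because continuous functions are dense in $L^2(P)$.

Let $\omega_\infty=1$ in case (i) and $\omega_\infty=f_0$ in case (ii). Then $\|\varphi_\omega-\varphi_{\omega_\infty}\|=o_P(1)$. The middle bound in \eqref{V} tends to zero. When $a'=0$, this uses the density of the sequence that defines $\cN'_k$. By \eqref{Gamma}, in probability,
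\[
\Gamma\to\Sigma_{\omega_\infty},\qquad P[WW^\top]\to P[\omega_\infty^2(X-\varphi_{\omega_\infty})^{\otimes2}].
\]
These limits give the two stated covariance matrices. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
Lemma \ref{lem:cal} now applies to Step 2 with $\mu(z,v)=\E(X|Z=z)-v$ and $u\asymp u_k=(k/N)^{1/2}+r$. This $\mu$ differs from the earlier one by the constant factor $f_0$. So the first case in the proof of Theorem \ref{thm:upper} is unchanged, with $\hat\Gamma-\Gamma=O_P(N^{-\lambda}+r)$ as before. It gives \eqref{expansion} with
\[
\mathcal R=r^2+N^{-2/3}+\sum_{k\ge k_m}k^{-a}(k/N)^{1/2}\lesssim r^2+N^{-2/3}=o(n^{-1/2}),
\]
since $a>1/2$. The proof of Theorem \ref{thm:normal}(i) then applies with $\varphi^*=\E(X|Z)$. \hfill$\square$

\end{document}
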